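\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=red]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\mathbb{C}_{\infty}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathcal{F}}

\title{\bfseries A short proof of the dimension formula for\\ orbital sets in complex dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Fraser and Xu proved that the backward orbit of a compact set $E$ under a rational map has upper box dimension equal to the larger of the upper box dimensions of $E$ and the Julia set, provided $E$ lies in a domain which meets the Julia set and avoids the post critical set. Their proof relies on the absence of wandering domains and the classification of Fatou components. We give a short proof in which the Fatou set plays no role. It combines Koebe's theorems with the fact that high iterates cannot be injective on an open set meeting the Julia set.

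\tableofcontents

\section{Introduction}

\subsection{Orbital sets and box dimension}

An orbital set is the union of all the images of a fixed set under a family of maps. The model example is due to Barnsley and Demko \cite{BD}. There the maps are the finite compositions drawn from an iterated function system (IFS), the fixed set is a non-empty compact set $C$, and the closure $F_C$ of the union is called an inhomogeneous attractor. It contains both $C$ and the ordinary attractor $F_\varnothing$, and one asks whether its dimension can exceed both of theirs. The question is most interesting for dimensions which are not countably stable, such as the following.

\begin{definition}
For a non-empty totally bounded set $A$ in a metric space, write $N_\delta(A)$ for the least cardinality of a cover of $A$ by sets of diameter at most $\delta$. The \emph{upper box dimension} of $A$ is
\[
\ubd A=\limsup_{\delta\to0}\frac{\log N_\delta(A)}{-\log\delta}.
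\]
\end{definition}

This dimension is monotone, is stable under closure and finite unions, and does not increase under Lipschitz maps, see \cite{Fal}.

For similarities satisfying the open set condition, Fraser \cite{Fra} obtained
\[
\ubd F_C=\max\{\ubd C,\ \ubd F_\varnothing\},
\]
and Baker, Fraser and M\'ath\'e \cite{BFM} showed that overlaps can destroy this formula. See \cite{OR,Wu} for recent work on non-linear IFSs. Bartlett and Fraser \cite{BF} proved an analogue for the orbit of a hyperbolically bounded set under a Kleinian group, with the Poincar\'e exponent as a third term in the maximum. Fraser and Xu \cite{FX} then treated backward orbits under rational maps. The purpose of this paper is to simplify the proof of their main theorem.

\subsection{Rational maps}

Throughout, $T$ is a rational map of degree $d\geq2$ on the Riemann sphere $\sph$. Our reference for the basic theory is \cite{Bea}. The \emph{Julia set} $J$ consists of the points with no neighbourhood on which the iterates $T^n$ form a normal family. It is non-empty and compact, and $T^{-1}(J)=J$. Its complement is the \emph{Fatou set}. A point is \emph{exceptional} if its backward orbit is finite. Writing $\mathrm{Crit}(T)$ for the set of critical points, the \emph{post critical set} is
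\[
P(T)=\overline{\bigcup_{n\geq1}T^n(\mathrm{Crit}(T))}.
\]
It satisfies $T(P(T))\subseteq P(T)$ and, by the chain rule, contains the critical values of every iterate. Thus $T^n$ is a covering map of degree $d^n$ over $\sph\setminus P(T)$.

We give $\sph$ the spherical metric $\sigma$, with length element $|dw|/(1+|w|^2)$. For this metric every M\"obius map is bi-Lipschitz and $w\mapsto1/w$ is an isometry. On a bounded subset of $\CC$, the spherical and Euclidean metrics are comparable and so give the same upper box dimension.

\section{Main results: the dimension formula by counting inverse branches}

The \emph{orbital set} of $E\subseteq\sph$ is
\[
O_T(E)=\bigcup_{n=0}^\infty T^{-n}(E).
\]
The following is \cite[Theorem 2.1]{FX}. Our proof is completed in subsection \ref{sec:main}.

\begin{theorem}[Fraser--Xu]\label{thm:main}
Suppose that $T$ is a rational map of degree at least $2$, that $E\subseteq\sph$ is non-empty and compact, and that
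\begin{itemize}
\item[(A)] $E$ lies in a connected open set $U$ which meets $J$ and is disjoint from $P(T)$.
\end{itemize}
Then
\[
\ubd O_T(E)=\max\{\ubd E,\ \ubd J\}.
\]
\end{theorem}

In \cite{FX} the metric is Euclidean and the coordinate is chosen so that $J$ and $O_T(E)$ are bounded in $\CC$. The spherical statement above contains that version. Assumption (A) cannot be dropped, see \cite[Proposition 2.3]{FX}.

The difficulty in the theorem is to count the inverse branches of a given size. Branches of a single iterate have disjoint images, but branches of different iterates might pile up in one place. The only earlier proof we know of, that of \cite{FX}, rules this out by finding a disc in $U\setminus J$ which never returns to itself. This uses Sullivan's no wandering domains theorem \cite{Sul} (recently given an elementary proof by Ye \cite{Ye}), the classification of periodic Fatou components, and the fact that $P(T)$ contains all attracting and parabolic cycles and the boundaries of all rotation domains. The same results are used to show that $T^{-n}(E)$ approaches $J$. Together these two steps give the convergence of a Poincar\'e series, from which the theorem is deduced.

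We replace all of this by one observation. Fix a small neighbourhood $W$ of a point of $J\cap U$. If a branch $f$ of $T^{-n}$ and a branch $g$ of $T^{-k}$, with $n\leq k$, have about the same size and position, then $f(W)$ lies in the image of $g$, where $T^k$ is injective. So $T^{k-n}$ is injective on $W$, and this bounds $k-n$. Hence only boundedly many branches share a size and position. This is made precise in Lemma \ref{lem:count}, and the theorem follows by summing over dyadic sizes.

The surrounding framework is not new. The reduction to a simply connected domain, the use of Koebe's theorems, and the separate treatment of small and large copies of $E$ are as in \cite{FX}, and the last of these goes back to \cite{Fra,BF}. The bound in Lemma \ref{lem:count} is the counterpart of \cite[Lemma 3.10]{FX}, and our contribution is its proof. That proof may be viewed as a scale invariant form of the classical argument that pullbacks of a disc meeting $J$ shrink, see \cite[Lemma 3.2]{RvS} and compare the Shrinking Lemma in \cite{LM}. We do not use any result from these papers.

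Although the Poincar\'e series is no longer needed, the estimate for it in \cite[Proposition 3.11]{FX} follows from the same count, as we show in subsection \ref{sec:series}. Here $\|\cdot\|$ is the norm of the derivative with respect to $\sigma$.

\begin{corollary}\label{cor:series}
If $E=\{a\}$ satisfies (A) and $s>\ubd J$, then
\[
\sum_{n=0}^\infty\ \sum_{x\in T^{-n}(a)}\|(T^n)'(x)\|^{-s}<\infty.
\]
\end{corollary}

Earlier comparisons between Poincar\'e exponents and box dimension are due to Bishop \cite{Bis} for Kleinian groups, and to Graczyk and Smirnov \cite[Section 8]{GS} for rational maps without rotation domains or parabolic points.

\section{Proofs}

\subsection{Notation, two reductions, and inverse branches}\label{sec:setup}

Let $\DD$ be the open unit disc. Distances in $\DD$, viewed as the domain of the maps below, are Euclidean. The notation $X\lesssim Y$ means that $X\leq cY$ for a constant $c$ which depends on neither the scale nor the branch under consideration.

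First, $T$ has at least two critical values, since it has $2d-2$ critical points counted with multiplicity and at most $d-1$ of them lie over any one value. After a M\"obius conjugation we may therefore assume that $0,\infty\in P(T)$. In particular, $U\subseteq\CC$.

Second, fix $y\in J\cap U$. Each $e\in E$ is joined to $y$ by a simple polygonal arc in $U$, and a thin neighbourhood of this arc is a bounded simply connected domain in $U$ containing $y$ and a closed disc centred at $e$. Finitely many of these discs cover $E$, and by finite stability it is enough to prove the theorem for the part of $E$ in each one. By the Riemann mapping theorem we may thus assume that
\[
E=\phi(K),\qquad \phi:\DD\to U\ \text{ is univalent},\qquad \phi(0)=y,
\]
where $K$ is a compact subset of $\{|z|<t\}$ for some $t\in(1/2,1)$. Since $\phi^{-1}$ is Lipschitz on the compact set $E$, we have $\ubd K\leq\ubd E$.

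A \emph{branch} of \emph{level} $n\geq0$ is a holomorphic map $f:\DD\to\sph$ such that
\[
T^n\circ f=\phi.
\]
The level is determined by $f$, because distinct iterates cannot agree on an open set. As $\DD$ is simply connected and $T^n$ is a covering over $U$, every point of $T^{-n}(\phi(z))$ equals $f(z)$ for some branch $f$ of level $n$. Therefore
\begin{equation}\label{eq:union}
O_T(E)=\bigcup_f f(K),
\end{equation}
where $f$ runs over the branches of all levels. A branch $f$ of level $n$ has the following properties.
\begin{itemize}
\item It is univalent and $T^n$ is injective on $f(\DD)$, because $\phi$ is injective.
\item It omits $0$ and $\infty$, because their forward orbits stay in $P(T)$ and so avoid $U$.
\item Its \emph{centre} $f(0)$ lies in $J$, because $T^n(f(0))=y\in J$.
\end{itemize}

\subsection{Two classical results}

We need one result from complex dynamics, the blow-up property of Fatou and Julia.

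\begin{lemma}[{\cite[Theorem 4.2.5]{Bea}}]\label{lem:blow}
If $W$ is an open set meeting $J$, then $\bigcup_{n\geq0}T^n(W)$ contains every non-exceptional point, and $T^n(W)\supseteq J$ for all sufficiently large $n$.
\end{lemma}

We also need Koebe's one-quarter and distortion theorems.

\begin{lemma}[{\cite[Section 14.7]{Con}}]\label{lem:koebe}
If $f:\DD\to\CC$ is univalent, then $f(\DD)$ contains the open Euclidean disc with centre $f(0)$ and radius $|f'(0)|/4$, and
\[
|f'(z)|\leq\frac{1+|z|}{(1-|z|)^3}\,|f'(0)|\qquad(z\in\DD).
\]
\end{lemma}

\subsection{Preliminary estimates}

The first estimate just transfers Lemma \ref{lem:koebe} to the sphere. Put $L=40(1-t)^{-3}$.

\begin{lemma}\label{lem:size}
For every univalent $f:\DD\to\CC\setminus\{0\}$ there is $r_f\in(0,1)$ such that
\begin{align}
&\{w:\sigma(w,f(0))<r_f\}\subseteq f(\DD),\label{eq:inner}\\
&\sigma(f(z),f(z'))\leq Lr_f|z-z'|\qquad\text{whenever }|z|,|z'|<t.\label{eq:lip}
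\end{align}
\end{lemma}

\begin{proof}
Replacing $f$ by $1/f$ if necessary, assume that $|f(0)|\leq1$, and set $r_f=|f'(0)|/20$. The open Euclidean disc $\Delta$ with centre $f(0)$ and radius $5r_f$ lies in $f(\DD)$ and so omits $0$. Hence $5r_f\leq1$ and $1+|w|^2\leq5$ on $\Delta$. A path from $f(0)$ which leaves $\Delta$ therefore has spherical length at least $r_f$, giving \eqref{eq:inner}. Moreover, $|f'|\leq Lr_f$ on $\{|z|<t\}$ and $\sigma$ is at most the Euclidean distance, giving \eqref{eq:lip}.
\end{proof}

Fix such a number $r_f$ for each branch $f$, and let $\FF(r)$ be the set of branches, of all levels, with $r<r_f\leq2r$. The next estimate is the heart of the proof.

\begin{lemma}\label{lem:count}
There is an integer $m$ such that $\#\FF(r)\leq m\,N_{r/2}(J)$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $B=\{|z|<1/(4L)\}$. The open set $\phi(B)$ contains $y\in J$, so by Lemma \ref{lem:blow} there is $m\geq1$ with $T^{m-1}(\phi(B))\supseteq J$. Since $J$ contains the $d\geq2$ distinct preimages of $y$,
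\begin{equation}\label{eq:fold}
T^j\circ\phi\ \text{ is not injective on $B$ for any } j\geq m.
\end{equation}

Suppose that $f,g\in\FF(r)$ have levels $n\leq k$ respectively, and that $\sigma(f(0),g(0))\leq r/2$. For $z\in B$, \eqref{eq:lip} gives
\[
\sigma(f(z),g(0))\leq 2Lr|z|+r/2<r<r_g,
\]
and so $f(B)\subseteq g(\DD)$ by \eqref{eq:inner}. As $T^k$ is injective on $g(\DD)$, the map
\[
T^k\circ f=T^{k-n}\circ\phi
\]
is injective on $B$, and \eqref{eq:fold} forces $k-n<m$. If $k=n$, then $T^k\circ f=T^k\circ g$, so the injectivity of $T^k$ on $g(\DD)$ gives $f=g$ on $B$, and hence on $\DD$.

Thus the members of $\FF(r)$ with centres in a given set of diameter at most $r/2$ have distinct levels, any two of which differ by less than $m$. There are therefore at most $m$ of them. All centres lie in $J$, which is covered by $N_{r/2}(J)$ such sets.
\end{proof}

\subsection{Summing over scales: proof of Theorem \ref{thm:main}}\label{sec:main}

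A point of $E$ has $d^n$ preimages under $T^n$ and so is not exceptional. By Lemma \ref{lem:blow}, every open set meeting $J$ then meets $O_T(E)$. Hence $E\cup J\subseteq\overline{O_T(E)}$, which proves the lower bound.

For the upper bound, let $s>\max\{\ubd E,\ubd J\}$, so that $N_\rho(J)\lesssim\rho^{-s}$ and $N_\rho(K)\lesssim\rho^{-s}$ for $\rho\in(0,1]$. Given $\delta\in(0,1)$, we cover the sets $f(K)$ in \eqref{eq:union}.

If $r_f\leq\delta$, then $f(K)$ lies within distance $L\delta$ of $f(0)\in J$, by \eqref{eq:lip}. The union of all these sets is therefore covered by $N_\delta(J)$ sets of diameter at most $(2L+1)\delta$.

Every other branch $f$ belongs to $\FF(2^j\delta)$ for some integer $0\leq j<\log_2(1/\delta)$. By \eqref{eq:lip}, $f(K)$ is then covered by $N_{2^{-j}}(K)$ sets of diameter at most $2L\delta$. Lemma \ref{lem:count} now gives
\begin{align*}
N_{(2L+1)\delta}(O_T(E))
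&\leq N_\delta(J)+m\sum_{0\leq j<\log_2(1/\delta)}N_{2^{j-1}\delta}(J)\,N_{2^{-j}}(K)\\
&\lesssim\delta^{-s}+\sum_{0\leq j<\log_2(1/\delta)}(2^j\delta)^{-s}\,2^{js}\\
&\leq\delta^{-s}\bigl(2+\log_2(1/\delta)\bigr).
\end{align*}
So $\ubd O_T(E)\leq s$, and letting $s$ decrease to $\max\{\ubd E,\ubd J\}$ proves the theorem. \qed

\subsection{The Poincar\'e series: proof of Corollary \ref{cor:series}}\label{sec:series}

A M\"obius conjugation changes the terms of the series by uniformly bounded factors, so we may work in the setting of subsection \ref{sec:setup}, with $K=\{\zeta\}$. Each $x\in T^{-n}(a)$ equals $f(\zeta)$ for a branch $f$ of level $n$. Differentiating $T^n\circ f=\phi$ at $\zeta$ and using \eqref{eq:lip} gives $\|(T^n)'(x)\|^{-1}\lesssim r_f$. Choose $u$ with $\ubd J<u<s$. By Lemma \ref{lem:count}, the series is at most a constant multiple of
\[
\sum_f r_f^s\lesssim\sum_{j=1}^\infty2^{-js}\,\#\FF(2^{-j})\lesssim\sum_{j=1}^\infty2^{-j(s-u)},
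\]
which is finite. \qed

\end{document}
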